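\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textbf{\arabic*.}, leftmargin=0.9cm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\w}{\omega}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ECH}{\mathrm{ECH}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Lv}{\mathbf{v}}
\newcommand{\HMh}{\widehat{HM}}
\newcommand{\HMb}{\overline{HM}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
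\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[ECH Capacities and the Intersection Form]{The ECH Capacities and the Intersection Form\\ of a Symplectic 4-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a symplectic 4-manifold carries a homology class of positive square, then all but finitely many of its ECH capacities are infinite. No compactness, convexity or exactness is assumed. This extends a theorem of Beiner on closed manifolds. Stein examples show that any number of the capacities can be finite. We also prove an asymptotic lower bound in which the intersection form adds an explicit term to the volume. As a result, the ECH Weyl law fails for every non-exact symplectic 4-manifold of finite volume.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
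\tableofcontents

\section{Introduction}

\subsection{Results on infinite ECH capacities}
The \emph{ECH capacities} of a symplectic 4-manifold $(X,\w)$, defined by Hutchings \cite{HutQ}, form a sequence
\[0<c_1^\ECH(X,\w)\le c_2^\ECH(X,\w)\le\cdots\le+\infty\]
whose terms are monotone under symplectic embeddings. When $X$ is a Liouville domain, they are spectral invariants of the embedded contact homology of $\pd X$. For any other $X$ they are suprema over the domains inside $X$, and the definition does not reveal when these suprema are finite.

Beiner \cite{Bei} recently settled the closed case: all ECH capacities of a closed symplectic 4-manifold are infinite. Chen \cite{Che} obtained this independently for rational symplectic forms. Both proofs delete a Donaldson divisor of high degree, possibly singular, and read off a lower bound from the explicit Reeb flow on the boundary of its complement. This description of the boundary depends on $X$ being closed.

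A few non-closed cases are also known. Beiner \cite{BeiA} showed that the capacities are infinite if $X$ contains a closed oriented Lagrangian of genus at least two, or a connected Liouville domain with disconnected boundary. An argument of Ozsv\'ath--Stipsicz--Szab\'o \cite{OSS} implies that they are eventually infinite for a Stein domain with $b_2^+>0$. Here and below, $b_2^+(X)>0$ means that some $A\in H_2(X;\Z)$ has $A\cdot A>0$. Closed symplectic 4-manifolds and neighbourhoods of oriented Lagrangians of genus at least two both have this property. Our main result is that the property alone forces infinite capacities.

\begin{maintheorem}\label{thm:inf}
Let $(X,\w)$ be a symplectic 4-manifold, possibly non-compact and possibly with boundary.
\begin{enumerate}
\item If $b_2^+(X)>0$, then $c_k^\ECH(X,\w)=\infty$ for all sufficiently large $k$.
\item If $X$ contains a closed embedded symplectic surface of positive self-intersection in its interior, then $c_k^\ECH(X,\w)=\infty$ for all $k\ge1$.
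\end{enumerate}
\end{maintheorem}

Every closed symplectic 4-manifold contains a surface as in the second part, by Donaldson's theorem \cite{Don} applied to a nearby rational form. So Theorem \ref{thm:inf} contains Beiner's theorem, and it shows that an arbitrarily thin neighbourhood of the surface is already responsible for it. The first part asks for no special submanifold. It applies to every neighbourhood of every homologically non-trivial smooth surface in $\C P^2$. It also applies to the complement of any Liouville domain or closed Lagrangian in a closed symplectic 4-manifold, since such a complement carries the class dual to $[\w]$.

One would like the first part to hold for all $k\geq 1$. This is false, and the threshold cannot even be bounded in terms of the homotopy type and the intersection form.

\begin{maintheorem}\label{thm:sharp}
For each $n\ge0$ there is a Stein domain $W_n$, homotopy equivalent to $S^2$ and with intersection form $(1)$, such that $c_k^\ECH(W_n)<\infty$ if and only if $k\le n$.
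\end{maintheorem}

\subsection{Results on the Weyl law}
For a Liouville domain with finite ECH capacities, Cristofaro-Gardiner--Hutchings--Ramos \cite{Weyl} proved the Weyl law
\begin{equation}\label{eq:Weyl}
\lim_{k\to\infty}\frac{c_k^\ECH(X,\w)^2}{4k}=\vol(X,\w):=\frac12\int_X\w\wedge\w .
\end{equation}
For general $X$, ball packings show that the limit inferior is at least the volume \cite{HutQ}. The method behind Theorem \ref{thm:inf} improves this bound, using classes of any square. Set
\[\hvol(X,\w)=\vol(X,\w)+\sup_{A\in H_2(X;\R)}\Big(\w(A)+\tfrac12A\cdot A\Big).\]
Equivalently, $\hvol(X,\w)$ is the supremum of $\frac12\int_X(\w+\eta)^2$ over closed 2-forms $\eta$ with compact support in the interior of $X$.

\begin{maintheorem}\label{thm:weyl}
Every symplectic 4-manifold satisfies
\[\liminf_{k\to\infty}\frac{c_k^\ECH(X,\w)^2}{4k}\ge\hvol(X,\w).\]
If some $A\in H_2(X;\Z)$ has $A\cdot A=0$ and $\w(A)\ne0$, then $\liminf_{k} c_k^\ECH(X,\w)/k>0$.
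\end{maintheorem}

\begin{corollary}\label{cor:weyl}
\leavevmode
\begin{enumerate}
\item If $(X,\w)$ has finite volume and obeys \eqref{eq:Weyl}, then $\w$ is exact and $b_2^+(X)=0$.
\item If $(X,\w)$ is a strong filling of $(Y,\lambda)$, then
\[\liminf_{k\to\infty}\frac{c_k^\ECH(X,\w)^2}{4k}\ge\frac12\int_Y\lambda\wedge d\lambda.\]
\end{enumerate}
\end{corollary}

For the blow-up of the ball $B^4(1)$ with weight $r$, Beiner \cite{Bei} leaves the Weyl law open and places the limit of $(c_k^\ECH)^2/2k$ between $1-r^2$ and $1$. He shows that the alternative ECH capacities attain the lower end. Corollary \ref{cor:weyl} raises the lower bound for the ECH capacities to the upper end.

\begin{remark}\label{rmk:upper}
We prove no upper bound in Theorem \ref{thm:weyl}. For a strong filling, the maps for non-exact cobordisms announced by Hutchings \cite{HutTQFT} should give $c_k^\ECH(X,\w)\le c_k(Y,\lambda)$. Granting this, \cite{Weyl} shows that the bound in Theorem \ref{thm:weyl} is an equality for all strong fillings whose boundary has finite ECH spectrum. Our proofs use only exact cobordisms and do not depend on \cite{HutTQFT}.
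\end{remark}

\subsection*{Outline}
Section \ref{sec:defs} collects the Floer theory we need, and Section \ref{sec:proofs} contains the proofs. A class of positive area often has no embedded symplectic representative. In \S\ref{ssec:surf} we exchange a subcritical domain in $X$ for a cobordism with concave boundary, after which a symplectic surface with the same area and square does exist. The exchange costs only a fixed power of the $U$ map. In \S\ref{ssec:cable} we produce Liouville subdomains of $X$ by deleting a disk which is tangent to this surface to high order. As in \cite{Bei,Che}, high degree imposes a divisibility condition. In \S\ref{ssec:curves} we use it to bound the intersection number of the surface with the curves detected by ECH. Theorems \ref{thm:inf} and \ref{thm:weyl} follow in \S\ref{ssec:infl}, and Theorem \ref{thm:sharp} is proved in \S\ref{ssec:knots}.

\section{A recollection on ECH and cobordism maps}\label{sec:defs}

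\subsection{Some conventions}
Floer homology has coefficients in $\F=\Z/2$, and singular homology has integer coefficients unless we say otherwise. On $\C^2$ we write
\[x_i=\pi|z_i|^2,\qquad \theta_i=\tfrac1{2\pi}\arg z_i,\qquad \w_0=dx_1\wedge d\theta_1+dx_2\wedge d\theta_2 .\]

An \emph{exact cobordism} from $(Y_+,\lambda_+)$ to $(Y_-,\lambda_-)$ is a compact symplectic 4-manifold $(Z,d\lambda)$ with $\pd Z=Y_+-Y_-$, on which $\lambda$ restricts to the contact forms $\lambda_\pm$. Its Liouville field $\Lv$, defined by $\iota_\Lv d\lambda=\lambda$, points out along $Y_+$ and in along $Y_-$. If $Y_-=\emptyset$, then $Z$ is a \emph{Liouville domain}. A \emph{Liouville subdomain} of $(X,\w)$ lies in the interior of $X$, and we take its primitive of $\w$ to be defined on a neighbourhood of it. When we remove a subdomain, we mean that we remove its interior. We round corners whenever $\Lv$ crosses both faces in the same sense, and we make contact boundaries non-degenerate by a small push along $\Lv$.

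\subsection{The ECH capacities}
For a closed non-degenerate contact 3-manifold $(Y,\lambda)$, the group
\[ECH(Y)=\bigoplus_{\Gamma\in H_1(Y)}ECH(Y,\Gamma)\]
is the homology of a complex generated by admissible orbit sets and filtered by action. The empty orbit set defines the contact class $[\emptyset]$, and $ECH(\emptyset)=\F\cdot[\emptyset]$. The complex of a disjoint union is the tensor product of the complexes of its components. Each component has a $U$ map, which at chain level kills every generator with no orbit in that component.

For connected $Y$, let $c_k(Y,\lambda)$ be the infimum of those $L$ for which some $\sigma\in ECH(Y,0)$ with $U^k\sigma=[\emptyset]$ is represented by orbit sets of action less than $L$. The ECH capacities of a Liouville domain with connected boundary are these numbers. In general $c_k^\ECH(X,\w)$ is the supremum of the capacities of the unions of weak Liouville domains embedded in $X$; see \cite{HutQ,Bei}.

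For disjoint open subsets $X_1,X_2\subset X$, the disjoint union formula \cite[Prop.\ 1.4]{HutQ} gives $c_{k_1+k_2}^\ECH(X)\ge c_{k_1}^\ECH(X_1)+c_{k_2}^\ECH(X_2)$. Write $\vol_\ECH(X)=\liminf_k c_k^\ECH(X)^2/4k$. Optimizing the ratio of $k_1$ to $k_2$ yields
\begin{equation}\label{eq:super}
\vol_\ECH(X)\ge\vol_\ECH(X_1)+\vol_\ECH(X_2).
\end{equation}

The next statement is \cite[Thm.\ 1.9]{HT} together with the remarks following it. For the second item, see \cite[Thm.\ 2.3]{HutQ} and \cite[\S3]{Weyl}.

\begin{proposition}[Hutchings--Taubes]\label{prop:HT}
Let $Z$ be an exact cobordism from $Y_+$ to $Y_-$, where $Y_\pm$ are non-degenerate and may be disconnected or empty. It induces a map $\Phi(Z):ECH(Y_+)\to ECH(Y_-)$, independent of the choice of primitive extending $\lambda_\pm$, with the following properties.
\begin{enumerate}
\item (Functoriality) $\Phi(Z)[\emptyset]=[\emptyset]$, and $\Phi$ respects composition.
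\item ($U$ maps) If $Z$ is connected, then $\Phi(Z)$ intertwines the $U$ map of any component of $Y_+$ with that of any component of $Y_-$.
\item (Monopoles) If $Y_\pm$ are connected and non-empty, then $\Phi(Z)$ is the cobordism map on $\HMh{}^*$ under Taubes' $U$-equivariant isomorphism $ECH\cong\HMh{}^*$ \cite{Tau}.
\item (Holomorphic curves) Let $J$ be an almost complex structure on the completion of $Z$ which is compatible on $Z$, and is admissible and generic on the ends. Below any given action, $\Phi(Z)$ is induced by a chain map $\phi$ such that $\langle\phi\alpha,\beta\rangle\ne0$ only if there is a broken $J$-holomorphic curve from $\alpha$ to $\beta$.
\end{enumerate}
\end{proposition}

In particular, $[\emptyset]\neq0$ on the boundary of a Liouville domain. Taubes' isomorphism and \cite[Prop.\ 3.1.1]{KM} also show that $ECH(Y,\Gamma)\ne0$ for only finitely many $\Gamma$.

\subsection{Monopole Floer homology}
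We use four facts about a closed connected oriented 3-manifold $Y$.
\begin{enumerate}[label=(M\arabic*), leftmargin=1.3cm]
\item The $\F[[U]]$-module $\HMh_\bullet(Y)$ is finitely generated. Its continuous dual is $\HMh{}^*(Y)$, and inverting $U$ turns it into $\HMb_\bullet(Y)$. Both identifications respect cobordism maps \cite[\S3]{KM}.
\item A cobordism with $b_2^+>0$ induces zero on $\HMb_\bullet$ \cite[Prop.\ 3.5.2]{KM}.
\item If $H_1(Y)\cong\Z^b$, then $\HMb_\bullet(Y)$ has dimension at most $2^b$ over $\F((U))$. Equality holds if the triple cup product on $H^1(Y;\Z)$ vanishes (\cite[\S35]{KM}; see also \cite{LME}).
\item For a null-homologous knot $\Lambda\subset Y$, the 2-handle cobordisms $Y\to Y_{-1}(\Lambda)\to Y_0(\Lambda)\to Y$ induce an exact triangle on $\HMb_\bullet$ \cite[Thm.\ 2.4]{KMOS}.
\end{enumerate}

\begin{lemma}\label{lem:HM}
Let $Z$ be an exact cobordism from $Y_+$ to $Y_-$, all three connected and non-empty.
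\begin{enumerate}
\item If $b_2^+(Z)>0$, then a power of $U$ annihilates the image of $\Phi(Z)$.
\item Suppose $Y_+=\pd(\natural^b\,S^1\times B^3)$, that $Y_-$ is zero-surgery on a null-homotopic knot $\Lambda\subset Y_+$, and that $Z$ is diffeomorphic to the corresponding 2-handle cobordism. Then a power of $U$ annihilates the kernel of $\Phi(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\Phi(Z)$ is dual to a map $\Psi:\HMh_\bullet(Y_-)\to\HMh_\bullet(Y_+)$. In the first case, (M1) and (M2) show that the image of $\Psi$ is a finitely generated torsion module. So $U^j\Psi=0$ for some $j$, and the claim follows by duality.

In the second case, $H_1(Y_-)\cong\Z^{b+1}$. The manifold $Y_-$ bounds the union $T$ of $\natural^b\,S^1\times B^3$ with a 2-handle along $\Lambda$, and the image of $H^1(T)$ is a summand of rank $b$ in $H^1(Y_-)$. Since $\Lambda$ is null-homotopic, $T$ is homotopy equivalent to a wedge of circles and one 2-sphere. So the product of any two classes in this summand is zero, and the triple cup product of $Y_-$ vanishes.

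By (M3), the three terms of the triangle (M4) have dimensions $2^b$, at most $2^b$, and $2^{b+1}$. Exactness forces $\HMb_\bullet(Y_-)\to\HMb_\bullet(Y_+)$ to be onto. By (M1), a power of $U$ annihilates the cokernel of $\Psi$, and hence the kernel of $\Phi(Z)$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Singular Lagrangians and surgered surfaces}\label{ssec:surf}
The following notion is our substitute for a symplectic surface in a given homology class.

\begin{definition}\label{def:surg}
Let $a>0$ and $e\in\Z$. A \emph{surgered surface of type $(a,e)$} in $(X,\w)$ consists of
\begin{itemize}
\item a Liouville subdomain $V\subset X$ with connected boundary,
\item a connected exact cobordism $V'$ from $\pd V$ to a contact manifold $Y'$ which is connected or empty, and
\item a closed connected embedded symplectic surface $S$ in the interior of $(X\setminus V)\cup V'$, with area $a$ and self-intersection $e$.
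\end{itemize}
We require the following.
\begin{enumerate}[label=(S\arabic*), leftmargin=1.3cm]
\item $S$ is tangent to the Liouville field near $\pd V$, and $S\setminus V'$ is a disk.
\item The boundary map $H_2(V',Y')\to H_1(Y')$ is injective.
\item There is $j\ge0$ such that $\Phi(V')\eta\ne0$ for all $\eta\in ECH(\pd V)$ with $U^j\eta=[\emptyset]$.
\end{enumerate}
\end{definition}

By (S2), only finitely many $B\in H_2(V',Y')$ satisfy $ECH(Y',-\pd B)\ne0$. Let $\nu\geq0$ be the least integer with $|B\cdot S|\le\nu$ for all of them.

\begin{lemma}\label{lem:embedded}
A closed connected embedded symplectic surface $S$ in the interior of $X$ is part of a surgered surface with $j=\nu=0$.
\end{lemma}
\begin{proof}
The complement $S_0$ of an open disk in $S$ is a two-dimensional Liouville domain. Near $S_0$, the manifold $X$ is the symplectic product of $S$ with a small disk. Let $V$ be the product of $S_0$ with a smaller disk, with corners rounded. Take $V'=V$ and $Y'=\emptyset$. Then $H_2(V)=0$ and $\Phi(V)[\emptyset]\ne0$.
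\end{proof}

\begin{proposition}\label{prop:rep}
Let $X$ be connected and let $A\in H_2(X)$.
\begin{enumerate}
\item If $\w(A)>0$, then $X$ contains a surgered surface of type $(\w(A),A\cdot A)$.
\item If $\w(A)=0$, then $A$ is carried by a Liouville subdomain with connected boundary.
\end{enumerate}
\end{proposition}

We start from a representative of $A$ which is Lagrangian outside some small disks. Singular Lagrangian representatives of classes of area zero appear in work of Schoen--Wolfson \cite{SW}, and neighbourhoods of Lagrangians with cone points in work of Nemirovski--Siegel \cite{NS}. We use the relative Gromov--Lees theorem in the following form (\cite[\S3.4.2]{Gro}, \cite{Lees}, \cite[Ch.\ 16]{EM}).

\begin{theorem}[Gromov--Lees]\label{thm:GL}
Let $\Sigma$ be a compact connected oriented surface, and let $f:\Sigma\to X$ be a Lagrangian immersion near $\pd\Sigma$. Suppose that $\int_\Sigma f^*\w=0$, and that the complexification of $df$ near $\pd\Sigma$ extends to an isomorphism $T\Sigma\otimes\C\to f^*TX$. Then $f$ is homotopic to a Lagrangian immersion, relative to a neighbourhood of $\pd \Sigma$.
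\end{theorem}

Along a curve $\gamma$ in a Lagrangian surface, the vector field $J\dot\gamma$ is normal to the surface for any compatible $J$. We call it the \emph{Lagrangian framing}. The normal Euler number of a compact oriented Lagrangian surface, relative to this framing on its boundary, is minus its Euler characteristic. The next lemma lets us insert area and adjust this number.

\begin{lemma}\label{lem:plane}
For $\ell\in\{0,1,2\}$ there is a properly embedded oriented plane $\Delta_\ell\subset\C^2$ with the following properties. It meets each sphere about the origin transversely in a circle. The restriction of $\w_0$ to it is non-negative, compactly supported, and of integral one. A large disk in $\Delta_\ell$ has normal Euler number $-\ell$ relative to the Lagrangian framing.
\end{lemma}
\begin{proof}
Choose $h:[0,\infty)\to\R$ with $h(s)=\pi s^2$ near $0$, with $h'>0$ on $(0,1)$, and with $h=1$ on $[1,\infty)$. Choose an unbounded non-decreasing function $\rho_2$ which vanishes near $0$ and has $\rho_2'>0$ on $[\frac12,\infty)$. Put $\rho_1=(h/\pi+\ell\rho_2^2)^{1/2}$, and parametrize $\Delta_\ell$ in polar coordinates by
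\[(s,t)\longmapsto\big(\rho_1(s)e^{2\pi it},\ \rho_2(s)e^{-2\pi i\ell t}\big).\]
The form $\w_0$ pulls back to $h'(s)\,ds\wedge dt$. The vector field $(-\rho_2'e^{2\pi it},\rho_1'e^{-2\pi i\ell t})$ is normal and non-zero for $s>0$, and it has index $-\ell$ at the origin. For $s\ge1$ we have $\rho_1\rho_1'=\ell\rho_2\rho_2'$, so there it is a positive multiple of $i\,\pd_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rep}]
Put $a=\w(A)$ and $e=A\cdot A$, and suppose for now that $a>0$. Represent $A$ by a map $f$ from a closed connected oriented surface $\Sigma$ of genus $g$.

\medskip\noindent\emph{Step 1: a singular representative.}
For large $n$, choose $\ell_1,\dots,\ell_n\in\{0,1,2\}$ with
\begin{equation}\label{eq:ell}
\sum_{i=1}^n(1-\ell_i)=e+2-2g .
\end{equation}
Rescaled to have area $a/n$, each $\Delta_{\ell_i}$ is Lagrangian outside a ball of radius $O(n^{-1/2})$. A fixed Darboux chart has room for on the order of $n^2$ such balls. So for large $n$ there are disjoint closed round balls $Q_0,\dots,Q_n$ in this chart such that, for $i\geq1$, the rescaled plane $\Delta_{\ell_i}$ centred in $Q_i$ is Lagrangian on and outside a neighbourhood of $\pd Q_i$. In $Q_0$ we place the Lagrangian cone over an oriented Legendrian knot.

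After a homotopy, each $d_i=f^{-1}(Q_i)$ is a disk, and near $d_i$ the map $f$ is an oriented parametrization of the corresponding model. Let $\Sigma^*=\Sigma\setminus\bigcup_i d_i$. Then $\int_{\Sigma^*}f^*\w=a-n\cdot a/n=0$. The obstruction to extending the complexified differential over $\Sigma^*$ lies in
\[H^2\big(\Sigma^*,\pd\Sigma^*;\pi_1GL_2(\C)\big)=\Z.\]
It changes by one when the rotation number of the Legendrian knot does, so we can choose the knot to make it vanish.

Apply Theorem \ref{thm:GL} to a slightly smaller copy of $\Sigma^*$, with target the complement of the closed balls. After a generic Lagrangian perturbation, $f|_{\Sigma^*}$ is a Lagrangian immersion with $b$ transverse double points, for some $b\geq 0$, and no other self-intersections.

\medskip\noindent\emph{Step 2: absorbing the singularities.}
Around each double point, choose a small round Darboux ball in which the two branches are $\R^2$ and $i\R^2$. Together with $Q_0$, these balls form a Liouville subdomain whose Liouville field is tangent to $f(\Sigma)$. Its preimage consists of $2b+1$ disks. Join $d_0$ to the other $2b$ of them by disjoint arcs in $\Sigma^*$.

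We attach thin Weinstein 1-handles inside $X$ along the images of these arcs \cite{Wei,CE}. By the Legendrian and Lagrangian neighbourhood theorems, the pair $(X,f(\Sigma))$ near an arc is identified with the model handle in $(T^*\R^2,\R^2)$, whose Liouville field is tangent to $\R^2$. So the Liouville field remains tangent to $f(\Sigma)$.

The result is a Liouville subdomain $V_0\cong\natural^b\,S^1\times B^3$ whose preimage is a disk. The rest $\Sigma_1$ of the surface is embedded by $f$, and its boundary is a Legendrian knot $\Lambda\subset\pd V_0$. This knot is null-homotopic in $V_0$, and hence in $\pd V_0$. Now add a collar to $V_0$, and attach $2g$ more 1-handles in the same way, along arcs in $\Sigma^*$ which cut $\Sigma_1$ into a disk. Call the resulting Liouville subdomain $V$.

We compute $\tb(\Lambda)$. Since $H_2(V_0)=0$, the class $A$ is represented by the union of $f(\Sigma_1)$ and a Seifert surface of $\Lambda$ pushed into $V_0$. Along $\Lambda$ the Lagrangian framing is the contact framing. Relative to it, the Seifert surface has normal Euler number $\tb(\Lambda)$. The complement of $d_1,\dots,d_n$ in $\Sigma_1$ is Lagrangian, with Euler characteristic $1-2g-n$. By Lemma \ref{lem:plane} and \eqref{eq:ell}, the normal Euler number of $f(\Sigma_1)$ is therefore
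\begin{equation}\label{eq:euler}
(2g-1+n)-\sum_i\ell_i=e+1 .
\end{equation}
The two Euler numbers add up to $A\cdot A=e$, so $\tb(\Lambda)=-1$.

\medskip\noindent\emph{Step 3: the surgery.}
Weinstein's model 2-handle is $T^*\R^2$ with Liouville field $2p\,\pd_p-q\,\pd_q$. A neighbourhood of $\R\times\Lambda$ in the symplectization of $\pd V_0$ is isomorphic to a neighbourhood of $\{q=0,\ p\ne0\}$ in this model. Use this to glue a thin neighbourhood of the disk $\{q=0,\ |p|\le1\}$ to the \emph{negative} end of a collar $[-1,0]\times\pd V_0$.

We obtain an exact cobordism $Z$ from $\pd V_0$ to a contact manifold $Y'$, which is contact $(+1)$-surgery on $\Lambda$ in the sense of Ding--Geiges \cite{DG}. The knot $\Lambda$ bounds an embedded Lagrangian disk in $Z$ which is tangent to the Liouville field. The smooth surgery coefficient is $\tb(\Lambda)+1=0$. Set $V'=(V\setminus V_0)\cup Z$.

The cobordism $V'$ is built from $[0,1]\times Y'$ by attaching one 2-handle and then $2g$ 1-handles. The attaching circle of the 2-handle is a meridian of $\Lambda$, which has infinite order in $H_1(Y')$. This proves (S2).

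By Lemma \ref{lem:HM}, some $U^j$ annihilates $\ker\Phi(Z)$. If $U^j\eta=[\emptyset]$, then $\eta_0=\Phi(V\setminus V_0)\eta$ satisfies $U^j\eta_0=[\emptyset]\ne0$. Hence $\Phi(V')\eta=\Phi(Z)\eta_0\ne0$, which proves (S3).

\medskip\noindent\emph{Step 4: making the surface symplectic.}
Let $S'$ be the union of $f(\Sigma_1)$ and the Lagrangian disk in $Z$. It is a closed embedded surface with $\w|_{S'}\ge0$ and area $a$. By \eqref{eq:euler}, its self-intersection is $(e+1)-1=e$. We perturb it as Gompf \cite{Gom} perturbs Lagrangians, keeping track of its intersection with $\pd V$.

Near $\pd V$, choose oriented coordinates $(s,t)\in\R\times\R/\Z$ on $S'$ with $\Lv=\pd_s$ and $S'\cap\pd V=\{s=0\}$. Fix a small closed disk in $S'\setminus V'$ on which $\w>0$. Extend $e^sds\wedge dt$ to a 2-form on $S'$ which is positive outside this disk, with integral $1$ over $S'\cap V'$ and integral $-1$ over $S'\setminus V'$. This form has a primitive $\mu$ equal to $e^sdt$ near $\pd V$. Extend $\mu$ to the ambient manifold, define $w$ by $\iota_w\w=\mu$, and let $\varphi_\ep$ be the flow of $w$. On $S'$ we have
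\[\varphi_\ep^*\w=\w+\ep\,d\mu+O(\ep^2),\]
so $S=\varphi_\ep(S')$ is symplectic for small $\ep>0$. On $S'$ near $\pd V$, both $\lambda|_{S'}$ and $\lambda(w)=-\mu(\Lv)$ vanish. So there $\varphi_\ep^*\lambda|_{S'}=\ep\,e^sdt+O(\ep^2)$, and $\lambda$ is positive on $S\cap\pd V$.

In a Liouville collar of $\pd V$, write $S$ as the union of knots $\{s\}\times K_s$. Replace $K_s$ by $K_{u(s)}$, where $u=0$ near $0$, $u(s)=s$ outside a small interval, and $0\le u'\le1+\ep'$. The new area density is
\[e^s\big(\lambda(\dot K)+u'\,d\lambda(\pd_sK,\dot K)\big),\]
where $\lambda$ now denotes the contact form on $\pd V$. The bracket is affine in $u'$ and is positive for $u'=0$ and for $u'=1$. So the surface stays symplectic if $\ep'$ is small, and it now satisfies (S1). This proves the first part.

\medskip
If $a=0$, carry out the constructions of Steps 1 and 2 with $n=0$, dropping condition \eqref{eq:ell}. Then $f(\Sigma)\setminus V$ is an embedded Lagrangian disk. Attaching a Weinstein 2-handle along it gives the required subdomain.
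\end{proof}

\subsection{Tangent disks and Liouville subdomains}\label{ssec:cable}
Fix a surgered surface of type $(a,e)$. Let $K=S\cap\pd V$ and $a_0=\int_K\lambda$. By Stokes' theorem, the disk $S\setminus V'$ has area $a-a_0$.

There is a symplectic chart around this disk in which $S=\{z_2=0\}$, the disk is $\{z_2=0,\ x_1\le a-a_0\}$, and near $K$ we have
\begin{equation}\label{eq:lambda}
\lambda=(x_1-a)\,d\theta_1+x_2\,d\theta_2 .
\end{equation}
Indeed, the neighbourhood theorem for transverse knots, lifted to symplectizations, gives such a chart near $K$ with any prescribed framing. We choose the framing which extends over the disk, and extend the chart by the symplectic neighbourhood theorem.

For small $\ep>0$, let $M\subset X$ be the union of a slight enlargement of $V$ with the handle $\{x_1\le a-a_0,\ x_2\le\ep\}$, with corners rounded. This is a handle attached along a transverse knot, in the spirit of Gay \cite{Gay}. Its cocore is $F=\{z_1=0,\ x_2\le\ep\}$. Formula \eqref{eq:lambda} extends $\lambda$ over the complement of $F$ in $M$. The Liouville field on the handle is $(x_1-a)\pd_{x_1}+x_2\pd_{x_2}$, so it points out of $M$ along $\pd M$ away from $F$. For any subdomain $W\subset X$ containing $V$, we write $W'=(W\setminus V)\cup V'$. Thus $S\subset M'$.

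We also need a K\"ahler neighbourhood of $S$. Let $\w_S=\w|_S$, and let $\Theta$ be any 2-form on $S$ of integral $e$ which vanishes near the origin of the chart. Give $S$ a complex structure for which $z_1$ is holomorphic near the origin. Take a Hermitian holomorphic line bundle on $S$ with Chern form $\Theta$. On it, let $x=\pi|\cdot|^2$, and let $\vartheta$ be the angular form of period one, so that $d\vartheta=-\Theta$. The symplectic neighbourhood theorem identifies a neighbourhood $\cU$ of $S$ with the disk bundle $\{x<\ep_0\}$, carrying the K\"ahler form
\begin{equation}\label{eq:kahler}
\w=\w_S+d(x\vartheta)=(\w_S-x\Theta)+dx\wedge\vartheta .
\end{equation}
The bundle is flat near the origin, so we can make this identification agree there with the chart $(z_1,z_2)$.

Choose $\delta>0$ small, and then $\ep_0<\ep/2$ small. We arrange that the polydisk $P=\{x_1\le3\delta,\ x_2\le\ep\}$ is disjoint from the enlargement of $V$ and from the rounded corners, that $\cU$ lies in the interior of $M'$, and that $\cU\cap P=\{x_1\le3\delta,\ x_2<\ep_0\}$ with its standard complex structure.

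Deleting $F$ from $M$ would essentially return us to $V$. We delete instead the disk
\[D=\{z_1^N=cz_2\}\cap P.\]
Here $N$ is a positive integer, and $c>0$ is so small that $|cz_2|<\frac12|z_1|^N$ on $P\cap\{x_1\ge\delta\}$. Then $D$ is properly embedded in $M$, the intersection $D\cap\cU$ is connected, and
\begin{equation}\label{eq:D}
[D]=N[F]\in H_2(M',\pd M),\qquad D\cdot S=N .
\end{equation}

\begin{lemma}\label{lem:cable}
For all sufficiently large $N$, and any $c$ as above, the following holds. Given a compact set $\mathcal K\subset\cU$ disjoint from $D$, there is a Liouville domain $W\subset M$, disjoint from $D$ and with connected boundary, such that $\mathcal K$ lies in the interior of $W'$. It contains $V$ in its interior, and its Liouville form restricts to $\lambda$ on $V$.
\end{lemma}
\begin{proof}
Put $G=z_1^N-cz_2$. Let $\rho(x_1)$ be a cutoff function equal to $1$ near $[0,\delta]$ and to $0$ near $[2\delta,3\delta]$. Define $\lambda_N=\lambda$ outside $P$, and on $P$ set
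\[\lambda_N=\begin{cases}
x_1\,d\theta_1+x_2\,d\theta_2-\frac a{2\pi N}\,d\arg G& \text{if }x_1\le\delta,\\[3pt]
\lambda-\frac a{2\pi N}\,d\big(\rho(x_1)\arg(1-cz_2z_1^{-N})\big)& \text{if }x_1\ge\delta .
\end{cases}\]
The two formulas agree near $x_1=\delta$. So $\lambda_N$ is a smooth primitive of $\w$ on the complement of $D$ in $M$. Let $\Lv_N$ be its Liouville field.

Choose $\psi\ge0$ with $\psi(x_1)=x_1$ on $[0,2\delta]$ and $\psi=0$ near $3\delta$, and put $H=x_2+\psi(x_1)/N$. Shrink $M$ by replacing $P$ with $P\cap\{H\le\ep\}$. For large $N$ this removes no point of $\cU$. We check that $\Lv_N$ points outward along $\{H=\ep\}$. Where $x_1\ge2\delta$, we have
\[dH(\Lv_N)=x_2+(x_1-a)\psi'(x_1)/N=\ep+O(1/N).\]
Where $x_1\le2\delta$, the Hamiltonian vector field of $H$ is $X_H=\frac1N\pd_{\theta_1}+\pd_{\theta_2}$. It preserves $x_1$ and $z_2z_1^{-N}$, and $d\arg G(X_H)=2\pi$. Hence
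\[dH(\Lv_N)=\lambda_N(X_H)=\ep-a/N .\]
Both expressions are positive for large $N$.

Next we check that $\Lv_N$ points towards $D$ near $D$. On $\{x_1\le\delta\}$ we have $\Lv_N=\Lv_0-\frac a{2\pi N}\nabla\log|G|$, where $\Lv_0$ is the standard radial Liouville field. Therefore
\[d\log|G|(\Lv_N)\le|\Lv_0|\,\big|\nabla\log|G|\big|-\frac a{2\pi N}\big|\nabla\log|G|\big|^2 .\]
Since $dG$ never vanishes, $|\nabla\log|G||\to\infty$ uniformly as $G\to0$. So the right side is negative when $|G|$ is small.

Let $W$ be the shrunken copy of $M$ with the tube $P\cap\{|G|<r\}$ removed and the corners rounded. For small $r$ it is a Liouville domain, and $\mathcal K$ lies in the interior of $W'$. Its boundary is obtained from $\pd V$ by two Dehn surgeries, so it is connected.
\end{proof}

\subsection{Holomorphic curves with bounded intersection number}\label{ssec:curves}
By a \emph{divisor} in a complex surface we mean an effective divisor, not necessarily compact. We use two theorems of Bishop (\cite{Bis}; see also \cite{Chi}). First, divisors of uniformly bounded area, defined on an exhausting sequence of open sets, have a subsequence which converges to a divisor. The convergence holds as currents, and locally in the Hausdorff sense for the supports. Second, a divisor of finite area in the complement of a proper analytic subset extends across that subset by taking its closure.

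\begin{proposition}\label{prop:curves}
Suppose $k\ge j$ and $c_k^\ECH(X,\w)<L<\infty$, and put $m=k-j$. Given distinct points $p_1,\dots,p_m\in\cU$ not on $S$, there is a divisor $C$ in $\cU$ passing through all of them with
\[\int_C\w\le L\qquad\text{and}\qquad|C\cdot S|\le\nu .\]
\end{proposition}

The essential point is that $j$ and $\nu$ depend neither on $k$ and $L$ nor on $\Theta$. We impose the point constraints by removing small ellipsoids, following Hutchings \cite{HutAlt}.

\begin{proof}
Pairing with a compactly supported Thom form of $S$ gives a constant $\kappa$ such that $|C\cdot S|\le\kappa\int_C\w$ for every divisor $C$ in $\cU$. Fix $N>\kappa L+\nu$, large enough for Lemma \ref{lem:cable}. Since no $p_i$ lies on $S$, we can choose $c$ so that no $p_i$ lies on $D$. Let $\cU^*$ be the complement of $D\cup\{p_1,\dots,p_m\}$ in $\cU$, and exhaust $\cU^*$ by compact sets $\mathcal K_n$.

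\medskip\noindent\emph{Step 1: curves from ECH.}
Fix $n$. Let $W$ be given by Lemma \ref{lem:cable}, applied to the union of $\mathcal K_n$ with fixed small balls about the $p_i$. Let $E_i$ be a tiny irrational ellipsoid centred at $p_i$ and disjoint from $\mathcal K_n$. After adding an exact form to the primitive, $W''=W'\setminus\bigcup_iE_i$ is an exact cobordism from $\pd W$ to $Y'\sqcup\bigsqcup_i\pd E_i$. Choose $J$ on its completion as in Proposition \ref{prop:HT}, equal on $\mathcal K_n$ to the complex structure of $\cU$.

Since $W\subset X$, there is a class $\sigma\in ECH(\pd W,0)$ with $U^k\sigma=[\emptyset]$ which is represented in action less than $L$. The class $\eta=\Phi(W\setminus V)U^m\sigma$ satisfies $U^j\eta=[\emptyset]$. So (S3) gives $\Phi(W')U^m\sigma=\Phi(V')\eta\ne0$. The map $\Phi(W')$ factors through $\Phi(W'')$. Writing $U_i$ for the $U$ map of $\pd E_i$, we conclude that
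\[U_1\cdots U_m\,\Phi(W'')\sigma=\Phi(W'')U^m\sigma\ne0 .\]

Pick $\Gamma\in H_1(Y')$ for which this element has a non-zero component. Then $ECH(Y',\Gamma)\ne0$. Every cycle representing $\Phi(W'')\sigma$ contains a generator which has class $\Gamma$ and has an orbit on each $\pd E_i$. Proposition \ref{prop:HT} gives a broken curve ending at such a generator.

Consider the level of this broken curve in the completion of $W''$. Its positive orbit set is null-homologous and has action less than $L$. Its negative orbit set has class $\Gamma$. By exactness, every component of every level has a positive end, so this level has a negative end at each $\pd E_i$. Let $C_n$ be its part in $W''$. By Stokes' theorem, $\int_{C_n}\w\le L$. A component with a negative end at $\pd E_i$ also has a positive end, so $C_n$ meets every small sphere about $p_i$ which encloses $E_i$.

\medskip\noindent\emph{Step 2: the homology class of $C_n$.}
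The boundary of $C_n$ is null-homologous in $\pd W$ and in each $\pd E_i$. So its class in $H_2(W'',\pd W'')$ lifts to $H_2(W'',Y')$. Let $\widetilde B_n$ be the image of a lift in $H_2(M',Y')$. Since $W''$ is disjoint from $D$, equation \eqref{eq:D} gives
\[N\,\widetilde B_n\cdot F=\widetilde B_n\cdot D=0.\]
Now $M'$ is $V'$ with one 2-handle attached, and intersection with its cocore $F$ identifies $H_2(M',V')$ with $\Z$. Therefore $\widetilde B_n$ is the image of a class $B_n\in H_2(V',Y')$. Its boundary is $-\Gamma$, so $|B_n\cdot S|\le\nu$.

Because $D\cap\cU$ is connected, the Thom isomorphism gives an exact sequence
\[H_2(\cU\setminus D;\Z/N)\longrightarrow H_2(\cU;\Z/N)\xrightarrow{\ \cdot D\ }\Z/N .\]
As $S\cdot D=N$, the surface $S$ is homologous in $\cU$, modulo $N$, to a mod $N$ cycle $\mathcal S$ in $\cU^*$. Fix $\mathcal S$ independently of $n$. For large $n$ it lies in $\mathcal K_n$, and
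\begin{equation}\label{eq:modN}
C_n\cdot\mathcal S\equiv\widetilde B_n\cdot\mathcal S\equiv B_n\cdot S\pmod N .
\end{equation}

\medskip\noindent\emph{Step 3: the limit.}
A subsequence of the $C_n$ converges to a divisor in $\cU^*$ of area at most $L$. Its closure is a divisor $C$ in $\cU$ of the same area. It meets arbitrarily small spheres about each $p_i$, so it contains $p_i$.

Represent $\mathcal S$ by a smooth integral 2-chain in $\cU^*$ whose boundary is disjoint from $C$. For large $n$, the curve $C_n$ avoids a fixed neighbourhood of this boundary. Convergence as currents then shows that $C_n$ and $C$ eventually have the same intersection number with the chain. By \eqref{eq:modN}, for large $n$ in the subsequence,
\[C\cdot S\equiv C\cdot\mathcal S\equiv B_n\cdot S\pmod N.\]
Finally $|C\cdot S|+|B_n\cdot S|\le\kappa L+\nu<N$, so $C\cdot S=B_n\cdot S$.
\end{proof}

\subsection{Inflation and lower bounds for the capacities}\label{ssec:infl}
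We need to know that divisors through many well-chosen points have large area. The next lemma is a version of the ball packing bound of \cite{HutQ} for a fixed complex structure.

\begin{lemma}\label{lem:points}
Let $(O,\Omega)$ be a K\"ahler surface, not necessarily compact, and let $0<v<\vol(O,\Omega)$. For every large $m$ there are $m$ distinct points in $O$ such that every divisor through them has $\Omega$-area at least $\sqrt{4vm}$.
\end{lemma}
\begin{proof}
First consider the open Euclidean ball $\{x_1+x_2<r\}$. For $d\ge1$ let
\[T=\{(i_1,i_2)\in\Z_{\ge0}^2: i_1+i_2<d\}\subset\C^2,\]
a set of $d(d+1)/2$ points. We claim that for small $s>0$, every divisor through $sT$ has area at least $dr-1$.

If not, there are divisors $C_s\supset sT$, with $s\to0$, which converge to a divisor $C$ of area at most $dr-1$. Near the origin, their Weierstrass polynomials $f_s$ with respect to a generic projection converge to a defining function $f$ of $C$. For $i_1+i_2<d$, the difference quotient of $f_s$ at $0$ of order $(i_1,i_2)$ and step $s$ involves only values on $sT$, so it vanishes. In the limit, $f$ vanishes to order $d$ at $0$. Lelong's inequality then gives $C$ area at least $dr$. This contradiction proves the claim.

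Now fix a small $\ep>0$. Every point of $O$ is the centre of arbitrarily small holomorphic coordinate balls on which $(1-\ep)\w_0\le\Omega\le(1+\ep)\w_0$. By the Vitali covering theorem, we can choose finitely many disjoint such balls $\{x_1+x_2<r_i\}$ whose total Euclidean volume $v'=\frac12\sum_i r_i^2$ satisfies $(1-\ep)^2v'>v$.

Apply the claim in the $i$th ball with $d_i=\lfloor r_i\sqrt{m/v'}\rfloor-1$. This uses at most $m$ points, and we choose the others arbitrarily. A divisor through all of them has area at least
\[(1-\ep)\sum_i(d_ir_i-1)=(1-\ep)\sqrt{4v'm}-O(1).\qedhere\]
\end{proof}

\begin{proposition}\label{prop:bounds}
Suppose $(X,\w)$ contains a surgered surface of type $(a,e)$.
\begin{enumerate}
\item If $e>0$, then $c_k^\ECH(X,\w)=\infty$ for all large $k$. If also $j=\nu=0$, this holds for all $k\ge1$.
\item If $e=0$, then $c_k^\ECH(X,\w)\ge a\big\lfloor\frac{k-j}{\nu+1}\big\rfloor$ for all $k\geq j$.
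\item If $e<0$, then $\vol_\ECH(X)\ge\dfrac{a^2}{2|e|}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the Thom form familiar from the inflation procedure of Lalonde--McDuff \cite{LM}. Let $\chi$ be a non-decreasing function equal to $-1$ near $0$ and to $0$ near $\ep_0$, and set
\[\tau=d\big(\chi(x)\vartheta\big)=\chi'(x)\,dx\wedge\vartheta-\chi(x)\,\Theta .\]
This extends over $S$ to a closed, compactly supported $(1,1)$-form on $\cU$ with integral one over each fibre. Hence $\int_C\tau=C\cdot S$ for every divisor $C$ in $\cU$.

Suppose $e>0$, and choose $\Theta\ge0$. Then $\tau$ is semipositive, and it is a K\"ahler form on a non-empty open set $O$ disjoint from $S$. By Lemma \ref{lem:points}, there are $m$ points in $O$, for some $m$, such that every divisor through them has
\[C\cdot S\ge\int_{C\cap O}\tau>\nu .\]
If $\nu=0$, a single point suffices. By Proposition \ref{prop:curves}, the capacity $c^\ECH_{j+m}(X,\w)$ cannot be finite.

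Suppose $e=0$. Choose $\Theta=0$ and the trivial line bundle, so that $\cU$ is the product of $S$ with a disk. If $C\cdot S\le\nu$ and $C$ contains $\nu+1$ points of a slice $S\times\{z\}$, then $C$ contains the whole slice, by positivity of intersections. Each slice has area $a$. Place $\nu+1$ points on each of $\lfloor(k-j)/(\nu+1)\rfloor$ slices with $z\neq0$, and apply Proposition \ref{prop:curves}.

Suppose $e<0$, and fix $0<t<a/|e|$. Since $a+te>0$, we can choose $\Theta\le0$ with $\w_S+t\Theta>0$. The function $y=x+t\chi(x)$ increases from $-t$ to $\ep_0$, and by \eqref{eq:kahler},
\[\w+t\tau=(\w_S-y\Theta)+dy\wedge\vartheta .\]
This form is K\"ahler, and its volume is
\[\int_{-t}^{\ep_0}(a-ye)\,dy>at+\tfrac12et^2=:v .\]
For large $k$, apply Lemma \ref{lem:points} to this form on the complement of $S$ in $\cU$, with $m=k-j$. If $c_k^\ECH(X,\w)<L$, the divisor from Proposition \ref{prop:curves} satisfies
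\[\sqrt{4v(k-j)}\le\int_C(\w+t\tau)\le L+t\nu .\]
Thus $\vol_\ECH(X)\ge v$. Now let $t\to a/|e|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
For the second part, some component of the surface has positive self-intersection. Apply Lemma \ref{lem:embedded} and Proposition \ref{prop:bounds} to that component.

For the first part, we may assume that $X$ is connected. Choose $A\in H_2(X)$ with $A\cdot A>0$ and $\w(A)\ge0$. If $\w(A)>0$, the result follows from Propositions \ref{prop:rep} and \ref{prop:bounds}.

If $\w(A)=0$, then Proposition \ref{prop:rep} gives a Liouville subdomain $W$ with connected boundary and $b_2^+(W)>0$, and we argue as in \cite{OSS}. Removing a small ellipsoid from $W$ leaves an exact cobordism $Z$ from $\pd W$ to $S^3$. By Lemma \ref{lem:HM}, $U^k\Phi(Z)=0$ for large $k$. A class $\sigma$ with $U^k\sigma=[\emptyset]$ would then give $[\emptyset]=U^k\Phi(Z)\sigma=0$ in $ECH(S^3)$, which is false. So $c_k^\ECH(W)=\infty$.
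\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
By Theorem \ref{thm:inf}, we may assume $b_2^+(X)=0$. Then a class of square zero and non-zero area has a summand with the same properties in some component of $X$. So the last assertion follows from Propositions \ref{prop:rep} and \ref{prop:bounds}.

Write $q(A)=\w(A)+\frac12A\cdot A$. We first show that
\begin{equation}\label{eq:q}
\vol_\ECH(X)\ge q(A)\qquad\text{for all }A\in H_2(X;\R).
\end{equation}
By \eqref{eq:super}, we may assume $X$ is connected. By continuity, we may assume $A=tA_0$ with $A_0$ integral and $t>0$, and there is nothing to prove unless $q(A)>0$. Then $e=A_0\cdot A_0\le0$ and $a=\w(A_0)>0$, so $X$ contains a surgered surface of type $(a,e)$. If $e=0$, Proposition \ref{prop:bounds} gives $\vol_\ECH(X)=\infty$. If $e<0$, it gives
\[\vol_\ECH(X)\ge\frac{a^2}{2|e|}\ge at+\tfrac12et^2=q(A).\]

Given $v<\vol(X,\w)$, choose finitely many disjoint closed Darboux balls of total volume greater than $v$. Deleting them does not change $H_2(X)$ or $q$. Apply \eqref{eq:q} to their complement and \eqref{eq:Weyl} to the balls. By \eqref{eq:super}, we get $\vol_\ECH(X)\ge v+q(A)$.
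\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weyl}]
If $\w(A)\ne0$ or $A\cdot A>0$, then $q$ is positive on some real multiple of $A$. This gives the first part. For the second, extend a primitive of $\w$ near $Y$ which restricts to $\lambda$ to a 1-form $\tilde\lambda$ on $X$. The form $\eta=d\tilde\lambda-\w$ is closed and has compact support in the interior. By Stokes' theorem,
\[\hvol(X,\w)\ge\frac12\int_X(\w+\eta)^2=\frac12\int_Y\lambda\wedge d\lambda.\qedhere\]
\end{proof}

\subsection{Torus knots and finite capacities}\label{ssec:knots}
The number $c_k(Y,\lambda)$ is finite exactly when $[\emptyset]$ lies in the image of $U^k$. Colin--Ghiggini--Honda \cite{CGH} construct a $U$-equivariant isomorphism $HF^+(-Y)\cong ECH(Y)$ which identifies the contact classes, so we can test this in Heegaard Floer homology. The divisibility of the contact class by $U$ was studied earlier by Karakurt \cite{Kar}, for certain plumbings.

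\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $g=2n+2$. The positive torus knot $T_{2,2g+1}$ has a Legendrian representative with $\tb=2g-1$ and rotation number zero. Stabilize it $g-1$ times positively and $g-2$ times negatively, so that $\tb=2$ and the rotation number is one. Let $W_n$ be the Stein domain obtained from $B^4$ by attaching a handle along this knot \cite{GomS}. It has intersection form $(1)$ and $c_1(TW_n)^2=1$, and its boundary is $Y=S^3_1(T_{2,2g+1})$. The contact class $c^+\in HF^+(-Y)$ is non-zero and lies in $\ker U$. By \cite{OS}, its degree is
\[-\tfrac14\big(c_1(TW_n)^2-2b_2(W_n)-3\operatorname{sign}(W_n)\big)=1 .\]

Borodzik--N\'emethi \cite{BN} computed $HF^+(Y)$. It is the sum of an infinite tower in even degrees and, for each $0\le i\le g-2$, two copies of $\F[U]/U^{m_i}$ with top degree $i(i+1)-2$. Here $m_i$ is the number of odd integers in $(g+i,\,2g-1]$. In particular, $m_0=n+1$.

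Reversing orientation dualizes the reduced part and sends degree $d$ to degree $-d-1$. So the odd part of $HF^+(-Y)$ consists of two copies of $\F[U]/U^{m_i}$ with \emph{bottom} degree $1-i(i+1)$, for each $i$. The kernel of $U$ in degree one is therefore spanned by the bottom elements of the two summands $\F[U]/U^{n+1}$ with $i=0$. Hence $c^+$ lies in the image of $U^n$ but not in the image of $U^{n+1}$.
\end{proof}

\subsubsection{A question concerning strong fillings}
Corollary \ref{cor:weyl} and Remark \ref{rmk:upper} suggest that the ECH capacities of a strong filling remember only its boundary. Our method compares the two only asymptotically.

\begin{question}
If $(X,\w)$ is a strong filling of a connected contact manifold $(Y,\lambda)$, is $c_k^\ECH(X,\w)=c_k(Y,\lambda)$ for every $k$?
\end{question}

\end{document}
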